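# Beyond log(3)/2: tubes about shortest geodesics in hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In all but finitely many closed hyperbolic 3-manifolds, orientable or not, every shortest geodesic has an embedded tube of radius $0.553>\log(3)/2$. Every exception has volume less than $6\cdot10^5$. Above that volume, the same tube radius holds for every closed geodesic of length at most $1.23$. The proof uses a new collar inequality for free Kleinian groups and needs no computer search.

## 1. Introduction

Hyperbolic manifolds are complete and connected, but not necessarily orientable. Closed geodesics are primitive, and loxodromic isometries may reverse orientation. The *tube radius* $\operatorname{rad}(\gamma)$ of a closed geodesic is half the least distance between two distinct lifts of $\gamma$ to $\mathbb H^3$. The closed tube of radius $r$ about $\gamma$ is embedded exactly when $\operatorname{rad}(\gamma)>r$.

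### Previous results

The following theorem rests on the computer analysis of about a billion parameter boxes by Gabai, Meyerhoff and N. Thurston [GMT]. After work in [JR] and [CLLMR], it was completed by Gabai and Trnkova [GT].

**The log(3)/2 theorem.** *Let $M$ be a closed orientable hyperbolic 3-manifold.*

1. *If a shortest geodesic of $M$ has tube radius at most $\log(3)/2=0.5493\ldots$, then $M$ is one of six manifolds $N_0=\mathrm{Vol3},N_1,\dots,N_5$.*
2. *If $M\ne\mathrm{Vol3}$, some closed geodesic of $M$ has tube radius greater than $\log(3)/2$.*

Calegari and Gabai [CG, §3] obtain the same constant for open manifolds without parabolics. It is still the constant used in current work, for example [Sa]. I know of no larger explicit constant, even allowing finitely many exceptions, and of no nonorientable version.

For geodesics that are not shortest, estimates of Meyerhoff's type [Me] give such a tube only when the geodesic is very short; [GMT] uses length less than $0.0979$. When two-generator subgroups are free, the log 3 theorem of Culler and Shalen [CS] gives better estimates [ACCS]. These fall below $\log(3)/2$ for geodesics of length near $\log 3$.

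### New results

**Theorem A.** *Let $M$ be a hyperbolic 3-manifold without parabolics, orientable or not. Let $\gamma$ be a closed geodesic that is either shortest or of length at most $1.23$. Then either*
$$\operatorname{rad}(\gamma)>0.553,$$
*or $M$ is covered by a closed hyperbolic manifold with two-generator fundamental group and volume less than $6\cdot10^5$.*

**Corollary B.**

1. *In all but finitely many closed hyperbolic 3-manifolds, orientable or not, every shortest geodesic has tube radius greater than $0.553$.*
2. *There are no exceptions of volume at least $6\cdot 10^5$, and none with first Betti number at least $3$.*
3. *There is an $\varepsilon>0$ such that both parts of the log(3)/2 theorem hold, with the same exceptional manifolds, for the radius $\log(3)/2+\varepsilon$.*

Theorem A and parts 1 and 2 of the corollary are independent of the computations in [GMT] and [GT]. I do not determine the finite list in part 1, and the $\varepsilon$ in part 3 is not explicit.

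Two lines in $\mathbb H^3$ with no common endpoint have a distance $d\ge0$ and an angle $\beta\in[0,\pi/2]$, measured by parallel transport along their common perpendicular. With $dm$ denoting planar Lebesgue measure, put
$$J(d,\beta)=\frac2\pi\int_{|u|<1}\frac{dm(u)}{|u^2-2u\cosh(d+i\beta)+1|}.$$
Theorem A comes from a quantitative form of the following inequality.

**Theorem C (collar inequality).** *Suppose $f,w$ freely generate a discrete group of isometries of $\mathbb H^3$, and $f$ is loxodromic with axis $A$ and translation length $\ell$. If $A$ and $wA$ have distance $d$ and angle $\beta$, then $\ell\ge J(d,\beta)$.*

The counting argument in §2 is an instance of the mass transport principle; compare [BLPS]. The choice of generators in §4 is that of [GMT], and Lemma 5 refines an estimate there. Section 5 follows the strategy of Shalen [Sh], who built on Cooper [Co] and Agol–Liu [AL]. We give a full proof of that step because we need longer generators and nonorientable manifolds.

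We write $N_R(S)$ for the closed $R$-neighbourhood of $S$. For a geodesic segment $I$,
$$\operatorname{vol}N_R(I)=\pi|I|\sinh^2R+\pi(\sinh 2R-2R).\tag{1}$$

## 2. A counting inequality

**Lemma 1.** *Let $G=\langle f,w\rangle$ be a discrete, torsion-free, noncyclic group of isometries of $\mathbb H^3$. For a compact set $B$, put*
$$E(B)=\operatorname{vol}(B\cap fB)+\operatorname{vol}(B\cap wB).$$

*(a) If $G$ is free on $f,w$, then $E(B)\le\operatorname{vol}B$.*

*(b) Suppose $E(B)>(1+\delta)\operatorname{vol}B$ with $\delta>0$, and each point lies in $gB$ for at most $\nu$ elements $g\in G$. Then $f,w$ satisfy a nontrivial reduced relation of length at most*
$$3+\frac{2\log\nu}{\log(1+2\delta)}.$$

*Proof.* The Cayley graph of $G$, with edges $\{g,gs\}$ for $s\in\{f,w\}$, has no loops or multiple edges. For $y\in\mathbb H^3$, let $X_y$ be the finite subgraph induced on $\{g:y\in gB\}$. Let $v(y)$ and $e(y)$ be its numbers of vertices and edges.

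The edge $\{g,gs\}$ lies in $X_y$ exactly when $y\in g(B\cap sB)$. Integrating over a measurable fundamental domain $\mathcal F$ therefore gives
$$\int_{\mathcal F}v=\operatorname{vol}B,\qquad\int_{\mathcal F}e=E(B).$$

In case (a), each $X_y$ is a forest, so $e\le v$.

In case (b), some $X_y$ has average degree greater than $2+2\delta$. By the Moore bound for irregular graphs [AHL], a graph of average degree $\bar d\ge2$ and girth $n$ has at least $(\bar d-1)^{(n-3)/2}$ vertices. A shortest cycle in $X_y$ gives the required relation. ∎

Suppose $f$ translates its axis by $\ell$, and $B=N_R(I)$ for a segment $I$ of that axis with $|I|>\ell$. Then $B\cap fB\supset N_R(I\cap fI)$, so (1) gives
$$E(B)-\operatorname{vol}B\ \ge\ \operatorname{vol}(B\cap wB)-\pi\ell\sinh^2R.\tag{2}$$

## 3. The intersection of two tubes

Let $A,A'$ be lines with distance $d$ and angle $\beta$. Put $D=d+i\beta$ and
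$$W_R(d,\beta)=\operatorname{vol}\big(N_R(A)\cap N_R(A')\big).$$

### 3.1 Coordinates

Work in upper half-space, with $o=(0,0,1)$ and
$$a(\zeta)=\begin{pmatrix}e^{\zeta/2}&0\\0&e^{-\zeta/2}\end{pmatrix},\qquad
b(z)=\begin{pmatrix}\cosh\frac z2&\sinh\frac z2\\ \sinh\frac z2&\cosh\frac z2\end{pmatrix}.$$
After an isometry, $A$ is the vertical axis and $A'=b(D)A$. Cylindrical coordinates about $A$ are $y=a(\zeta)b(\rho)o$, with $\rho\ge0$ and $\zeta\in\mathbb C/2\pi i\mathbb Z$. The volume element is $\sinh\rho\cosh\rho\,d\rho\,dm(\zeta)$. Define
$$u=\cosh D-\sinh D\cosh\zeta,\qquad v=2\cosh D-u,$$
$$Q=1-uv=(u-e^{-D})(u-e^{D})=\sinh^2D\,\sinh^2\zeta.$$

**Lemma 2.** $\ 2\cosh\big(2\operatorname{dist}(y,A')\big)=e^{2\rho}|u|^2+e^{-2\rho}|v|^2+2|Q|.$

*Proof.* The half-turn about $A'$ is $iH$, where $H=b(D)\operatorname{diag}(1,-1)b(-D)$. Multiplying out gives
$$a(-\zeta)Ha(\zeta)=\frac u2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+\frac v2\begin{pmatrix}1&-1\\1&-1\end{pmatrix}+\sinh D\sinh\zeta\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
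The three matrices are orthogonal for the Frobenius inner product. The map $X\mapsto b(-\rho)Xb(\rho)$ multiplies them by $e^\rho$, $e^{-\rho}$ and $1$ respectively. The half-turn moves $y$ by $2\operatorname{dist}(y,A')$, so the formula follows from the identity $\|g\|^2=2\cosh\operatorname{dist}(o,go)$ for $g\in SL_2(\mathbb C)$. ∎

Let $\Omega(\rho)$ be the area of the set of $\zeta$ for which $\operatorname{dist}(y,A')\le\rho$. An isometry exchanges $A$ and $A'$. Their equidistant set has volume zero, being the zero set of a nonzero real-analytic function. Hence
$$W_R(d,\beta)=\int_0^R\Omega(\rho)\sinh2\rho\,d\rho.\tag{3}$$
The map $\zeta\mapsto u$ is a two-to-one branched cover of $\mathbb C$, with Jacobian $|Q|$. Therefore
$$\operatorname{area}\{\zeta:|u|<1\}=2\int_{|u|<1}\frac{dm(u)}{|Q|}=\pi J(d,\beta).\tag{4}$$

**Proof of Theorem C.** By discreteness and freeness, $A$ and $A'=wA$ have no common endpoint. Thus $N_R(A)\cap N_R(A')$ is compact. It equals $B\cap wB$ when $B=N_R(I)$ and $I\subset A$ is a sufficiently large segment. Lemma 1(a) and (2) give
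$$W_R(d,\beta)\le\pi\ell\sinh^2R.$$
By Lemma 2, each $\zeta$ with $|u|<1$ is counted in $\Omega(\rho)$ for all large $\rho$. Fatou's lemma and (4) give $\liminf\Omega(\rho)\ge\pi J$. Now divide (3) by $\sinh^2R$ and let $R\to\infty$. ∎

### 3.2 A series for $J$

Write $(1-z)^{-1/2}=\sum\alpha_nz^n$. Then $\alpha_n>0$, $\alpha_n=O(n^{-1/2})$, and $\sum_{m=0}^N\alpha_m\alpha_{N-m}=1$.

**Lemma 3.** *For $k=e^{-d}<1$ we have $J(d,\beta)=4k\sum_{N\ge0}P_Nk^{2N}$, where*
$$P_N=\sum_{m,n=0}^N\alpha_m\alpha_{N-m}\,\alpha_n\alpha_{N-n}\,\frac{\cos\big(2(m-n)\beta\big)}{1+2(m+n-N)}.$$
*In particular, $|P_N|\le1$.*

*Proof.* Factor $Q$ and rotate the variable $u$. This gives
$$J=\frac{2k}\pi\int_{|u|<1}\frac{dm(u)}{|u-k|\,|1-ke^{-2i\beta}u|}
=4k\sum_{m,n\ge0}\alpha_m\alpha_nk^{m+n}e^{-2i(m-n)\beta}\mu_{mn}(k),$$
where
$$\mu_{mn}(k)=\frac1{2\pi}\int_{|u|<1}\frac{u^m\bar u^n}{|u-k|}\,dm(u).$$
In polar coordinates centred at $k$, the factor $|u-k|^{-1}$ cancels. The radial limit of integration is $\sqrt{1-k^2\sin^2\theta}-k\cos\theta$. So $\mu_{mn}$ is real-analytic on $(-1,1)$. Substituting $-u$ for $u$ shows that $\mu_{mn}(-k)=(-1)^{m+n}\mu_{mn}(k)$.

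For $k>0$, the disc $|u|<k$ contributes a constant multiple of $k^{m+n+1}$, by scaling. On $k<|u|<1$, expand $|u-k|^{-1}=|u|^{-1}|1-k/u|^{-1}$ and integrate over the angle. The contribution of this annulus is
$$\sum_{N\ge\max(m,n)}\alpha_{N-m}\alpha_{N-n}k^{2N-m-n}\int_k^1r^{2(m+n-N)}dr.$$
The lower limits contribute another constant multiple of $k^{m+n+1}$; the series for this constant has terms $O(N^{-2})$. Thus
$$\mu_{mn}(k)=\sum_{N\ge\max(m,n)}\frac{\alpha_{N-m}\alpha_{N-n}\,k^{2N-m-n}}{1+2(m+n-N)}+C_{mn}k^{m+n+1}.$$
Analyticity and parity force $C_{mn}=0$. Substitution gives the stated series. Each denominator is an odd integer, which gives both absolute convergence and $|P_N|\le1$. ∎

For $N=1,2,3$, the weights $\alpha_m\alpha_{N-m}$ are $\frac12(1,1)$, $\frac18(3,2,3)$ and $\frac1{16}(5,3,3,5)$. With $c=\cos\beta$, we obtain $P_0=1$ and
$$P_1=-\tfrac23+c^2,\qquad P_2=\tfrac9{20}-\tfrac52c^2+\tfrac94c^4,\qquad P_3=-\tfrac5{14}+\tfrac{17}4c^2-10c^4+\tfrac{25}4c^6.$$

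From now on set
$$d_0=1.106=2(0.553).$$
For $k=e^{-d_0}$,
$$k=0.3308798\ldots,\quad k^2=0.1094814\ldots,\quad k^4=0.0119861\ldots,\quad k^6=0.0013122\ldots.$$
The terms with $N\ge4$ have total absolute value at most $k^8/(1-k^2)<0.000162$. Hence
$$\sum_N P_Nk^{2N}\ge0.93177+0.08509c^2+0.0138c^4.$$
Since $4k>1.32351$, we conclude that
$$J(d_0,\beta)\ \ge\ J_*(c):=1.2332+0.1126c^2.\tag{5}$$

### 3.3 A finite version

**Lemma 4.** *Let $A,A'$ have distance $d\le d_0$ and angle $\beta$. Let $S\subset A$ and $S'\subset A'$ be the segments of half-length $7.7$ centred at the feet $p,p'$ of the common perpendicular. Then*
$$\operatorname{vol}\big(N_7(S)\cap N_7(S')\big)\ge\big(J_*(\cos\beta)-0.00023\big)\,\pi\sinh^27.$$

*Proof.* **Reduction to $d=d_0$.** We use two-point symmetrization. Take the plane orthogonal to the common perpendicular line at distance $(d+d_0)/2$ from $p$, in the direction of $p'$. If $d=0$, take either direction. Let $\sigma$ be the reflection in this plane, and let $\mathcal H$ be the closed half-space bounded by it that contains $A$ and $A'$. The lines $A$ and $\sigma A'$ have distance $d_0$ and angle $\beta$.

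Let $\phi,\phi'$ be the indicator functions of $N_7(S),N_7(S')$. A point $y\in\mathcal H$ is at least as close as $\sigma y$ to each point of $\mathcal H$. So
$$\big(\phi(y)-\phi(\sigma y)\big)\big(\phi'(y)-\phi'(\sigma y)\big)\ge0.$$
Integrating over $\mathcal H$ gives
$$\operatorname{vol}\big(N_7(S)\cap N_7(S')\big)\ge\operatorname{vol}\big(N_7(S)\cap N_7(\sigma S')\big).$$
We may therefore assume $d=d_0$.

**Replacing segments by lines.** The endpoints of $A'$ are $\tanh(D/2)$ and $\coth(D/2)$. So its orthogonal projection to $A$ lies within $\log\frac{1+k}{1-k}<0.7$ of $p$. Projection is 1-Lipschitz, so $N_7(A')$ projects into $S$. The same holds with the two lines exchanged. The volume in question is therefore $W_7(d_0,\beta)$.

**Estimating $W_7$.** For $|u|\le1$ we have $|v|\le1+2\cosh d_0<4.36$ and $|Q|<5.36$. Let $\rho\ge2$. Then $e^{-2\rho}|v|^2+2|Q|<11.1$. By Lemma 2, $\Omega(\rho)$ counts every $\zeta$ with
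$$|u|^2\le1-11.1e^{-2\rho}.$$
The rest of the unit disc is an annulus of area $11.1\pi e^{-2\rho}$. On it $|u|>0.89$, so
$$|Q|\ge(0.89-k)(k^{-1}-1)>1.11.$$
By (4) and (5), $\Omega(\rho)\ge\pi(J_*-20e^{-2\rho})$. Then (3) gives
$$W_7/\pi\ge J_*(\sinh^27-\sinh^22)-50\ge J_*\sinh^27-68,$$
using $J_*<1.35$ and $\sinh^22<13.2$. Finally, $\sinh^27>300000$ and $68/300000<0.00023$. ∎

## 4. A thin tube forces a relation

Let $M=\mathbb H^3/\Gamma$ and $\gamma$ satisfy the hypotheses of Theorem A, and suppose $\operatorname{rad}(\gamma)\le0.553$. Let $\ell$ be the length of $\gamma$. Choose a lift $A$ of $\gamma$ and a generator $f$ of its stabilizer.

There is a lift $A'=wA\ne A$, with $w\in\Gamma$, at distance $d\le d_0$ from $A$. By discreteness, the two lines have no common endpoint, and $G=\langle f,w\rangle$ is nonelementary. Let $\beta$ be their angle, let $c=\cos\beta\in[0,1]$, and let $p\in A$ and $p'\in A'$ be the feet of their common perpendicular.

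After replacing $w$ by some $wf^n$, we may assume that $p$ and $w^{-1}p'$ are at distance $t\le\ell/2$ along $A$. Let $x$ be their midpoint. Then
$$\operatorname{dist}(x,p)=\operatorname{dist}(wx,p')=t/2\le\ell/4.$$
The formula for the distance between points on two lines gives
$$\cosh\operatorname{dist}(x,wx)=\cosh d\cosh^2\tfrac t2\pm c\sinh^2\tfrac t2\le\cosh d_0\cosh^2\tfrac\ell4+c\sinh^2\tfrac\ell4.\tag{6}$$

**Lemma 5.** *We have $\ell\le J_*(c)-0.0021$. Both $f$ and $w$ move $x$ by less than $1.31$.*

*Proof.* If $\ell\le1.23$, the first assertion follows from the definition of $J_*$.

Suppose instead that $\gamma$ is shortest. Since $w$ is loxodromic, $\operatorname{dist}(x,wx)\ge\ell$. By (6), $F(\ell)\le0$, where
$$F(s)=2\cosh s-\cosh d_0\,\big(\cosh\tfrac s2+1\big)-c\,\big(\cosh\tfrac s2-1\big).$$
This function is convex. Put $s_0=1.2171$. To six decimal places,
$$\cosh d_0=1.676563,\qquad\cosh\tfrac{s_0}2=1.190952,\qquad\sinh\tfrac{s_0}2=0.646813.$$
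These values give
$$F(s_0)\ge-0.191c,\qquad F'(s_0)\ge2.539-0.324c.$$
By convexity,
$$\ell\le1.2171+\frac{0.191c}{2.539-0.324c}\le1.2171+0.0753c+0.011c^2.$$
For the second inequality, the convex function $0.191/(2.539-0.324c)$ is at most $0.0753+0.011c$ at $c=0$ and at $c=1$, hence on $[0,1]$. It follows that
$$J_*(c)-\ell\ge0.0161-0.0753c+0.1016c^2\ge0.0161-\frac{0.0753^2}{0.4064}>0.0021.$$

In both cases $\ell<1.31$. Then (6) gives $\cosh\operatorname{dist}(x,wx)<1.98<\cosh1.31$. ∎

Let $G^+$ be the orientation-preserving subgroup of $G$.

**Lemma 6.** *Some point $z$ within $1.31$ of $x$ is moved at least $0.1$ by every nontrivial element of $G^+$.*

*Proof.* By Meyerhoff [Me], two elements of a discrete torsion-free subgroup of $PSL_2(\mathbb C)$ that move a common point less than $0.1$ commute.

Suppose that every $y\in[x,fx]\cup[x,wx]$ is moved less than $0.1$ by some nontrivial element of $G^+$. For a given $y$, all such elements share an axis $\Lambda(y)$. This axis is locally constant in $y$, hence constant. Since $G^+$ is normal in $G$, we have $\Lambda(fx)=f\Lambda(x)$ and $\Lambda(wx)=w\Lambda(x)$. So $f$ and $w$ preserve a common line. That line must be $A$, contradicting $wA\ne A$. ∎

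**Proposition 7.** *The elements $f,w$ satisfy a nontrivial reduced relation of length less than $420000$.*

*Proof.* Let $I\subset A$ be the segment of half-length $8.1$ centred at $x$, and let $B=N_7(I)$. Since $\ell/4<0.4$, the segments of Lemma 4 satisfy $S\subset I$ and $S'\subset wI$. By (2) and Lemmas 4 and 5,
$$E(B)-\operatorname{vol}B\ge0.00187\,\pi\sinh^27.$$
By (1), $\operatorname{vol}B\le18.2\,\pi\sinh^27$. Hence
$$E(B)>(1+10^{-4})\operatorname{vol}B.$$

Let $z$ be as in Lemma 6. If $y\in gB$, then $\operatorname{dist}(y,gz)\le7+8.1+1.31$. So the ball of radius $0.05$ about $gz$ lies in the ball of radius $16.5$ about $y$. As $g$ ranges over one coset of $G^+$, these small open balls are disjoint. Each has volume at least $\pi/6000$, while the large ball has volume at most $\pi e^{33}/2$. There are at most two cosets, so we may take
$$\nu=6000e^{33}<e^{41.8}.$$
Lemma 1(b) gives a relation of length at most $3+83.6/\log(1.0002)<420000$. ∎

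## 5. A relation bounds the volume

### 5.1 Euler characteristics

Let $N$ be an aspherical 3-manifold that is not closed, and suppose $H=\pi_1N$ is nontrivial and finitely generated. By Scott's theorem [Sc], $N$ has a compact core $C$ whose inclusion is a homotopy equivalence. The boundary of $C$ is nonempty and contains no sphere or projective plane. We use three standard consequences; compare [JS, Chapter VI].

**(E1)** $\chi(H)=\frac12\chi(\partial C)\le0$.

**(E2)** *If $H$ is generated by two elements that satisfy a nontrivial relation, then $\chi(H)=0$.*

Indeed, with $\mathbb F_2$ coefficients, $\chi(H)=1-b_1+b_2$ and $b_1\le2$. If $\chi(H)<0$, then $b_1=2$ and $b_2=0$. The map from the free group of rank two onto $H$ is then an isomorphism on $H_1$ and surjective on $H_2$. By Stallings [St], it induces isomorphisms on all quotients by the mod 2 lower central series. In a free group this series has trivial intersection, so the map is injective, a contradiction.

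**(E3)** *If $N$ is orientable and hyperbolic and $\chi(H)=0$, then $H$ is abelian or $N$ has finite volume and cusps.*

Indeed, $\partial C$ consists of tori. If one is compressible, $C$ is a solid torus. Otherwise, unless $H$ is abelian, every end of $N$ is a rank-two cusp.

### 5.2 Complementary regions

**Lemma 8.** *Let $P$ be a closed hyperbolic 3-manifold, and let $X\subset P$ be a compact connected 3-dimensional submanifold. Suppose two elements of $\pi_1X$ satisfy a nontrivial relation in $\pi_1X$ and map to generators of $\pi_1P$. Then the fundamental group of each component of $\overline{P\setminus X}$ has cyclic (possibly trivial) image in $\pi_1P$.*

*Proof.* Suppose a component $U$ has noncyclic image. The manifold $Y=\overline{P\setminus U}$ is connected and contains $X$. Let $H\le\pi_1Y$ be generated by the images of the two given elements.

Let $P^+$ be the orientation double cover of $P$, or $P$ itself if it is orientable. Let $Y^+,U^+$ be the preimages of $Y,U$, and put $H^+=H\cap\pi_1Y^+$. Then $Y^+$ is connected, and $H^+$ maps onto $\pi_1P^+$. Each component of $U^+$ has noncyclic image, since a torsion-free virtually cyclic group is cyclic.

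**Step 1: the structure of $Y^+$.** Every sphere in $P^+$ bounds a ball. Every torus in $P^+$ is compressible, so it bounds a solid torus or a region contained in a ball. All these regions have cyclic image in $\pi_1P^+$, so none contains a component of $U^+$. Thus, if the sphere or torus lies in $\operatorname{int}Y^+$, so does the region. This has three consequences.

- $Y^+$ is irreducible. Since its fundamental group is infinite, $Y^+$ and $Y$ are aspherical.
- Every boundary component of $Y^+$ has genus at least two. Otherwise, a parallel copy would bound such a region carrying all of $\pi_1Y^+$.
- Every incompressible torus in $\operatorname{int}Y^+$ bounds a region of $\operatorname{int}Y^+$ with trivial image in $\pi_1P^+$.

By (E2), applied to the cover of $Y$ corresponding to $H$, we have $\chi(H)=0$. Hence $\chi(H^+)=0$.

Choose a maximal family of disjoint, pairwise nonparallel incompressible tori in $Y^+$. Let $Y_1,\dots,Y_m$ be the outermost regions they bound, allowing $m=0$. Let $Y_0$ be the closure of the complement of these regions. It is irreducible and atoroidal, and has a boundary component of genus at least two. By Thurston's hyperbolization theorem [Mo], its interior has a hyperbolic structure of infinite volume in which the boundary tori are cusps. By (E3):

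$(*)$ Every nontrivial finitely generated subgroup of $\pi_1Y_0$ with Euler characteristic zero is abelian.

**Step 2: an action on a tree.** Let $H^+$ act on the Bass–Serre tree of the decomposition $Y^+=Y_0\cup\dots\cup Y_m$. If it fixes a vertex, then it is abelian by $(*)$, or it has trivial image in $\pi_1P^+$. Both are impossible. So it has a minimal invariant subtree $T$, which has no leaves and has finite quotient.

The edge stabilizers are subgroups of $\mathbb Z^2$. In particular they are finitely generated, and hence so are the vertex stabilizers. No edge of $T$ has trivial stabilizer. Otherwise the noncyclic group $H^+$ would be a nontrivial free product, and (E1) would give $\chi(H^+)\le-1$.

All edge stabilizers therefore have Euler characteristic zero, and
$$0=\chi(H^+)=\sum_{v\in T/H^+}\chi(H^+_v),$$
where the sum is over vertices. By (E1), every summand is zero.

Choose a vertex $v$ of $T$ of type $Y_0$. Its stabilizer is abelian by $(*)$. But $v$ has two distinct incident edges in $T$. Their stabilizers contain parabolics, for the hyperbolic structure on $Y_0$, with distinct fixed points. These do not commute, a contradiction. ∎

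### 5.3 The volume bound

**Proposition 9.** *Let $G=\langle f,w\rangle$ be a discrete, torsion-free, nonelementary group of isometries of $\mathbb H^3$ without parabolics. Suppose $f,w$ move a point $x$ by at most $\lambda$ and satisfy a nontrivial reduced relation of length $n$. Then $P=\mathbb H^3/G$ is closed, and $\operatorname{vol}P\le(n-2)\lambda$.*

*Proof.* If $P$ were not closed, (E2) would give $\chi(G)=\chi(G^+)=0$. This contradicts (E3) for $\mathbb H^3/G^+$.

The relation traces a closed geodesic $n$-gon in $\mathbb H^3$, whose sides are translates of $[x,fx]$ and $[x,wx]$. Coning from one vertex fills it with $n-2$ geodesic triangles, possibly degenerate. Each has a side of length at most $\lambda$. The area of a hyperbolic triangle is at most the length of any one of its sides [Sh, Proposition 2.3]. So the image $Z\subset P$ of the triangles and the two generating loops has area at most $(n-2)\lambda$.

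Triangulate $P$ by geodesic simplices so that $Z$ is a subcomplex. Lemma 8 applies to a regular neighbourhood of $Z$. Hence each component $U$ of $P\setminus Z$ lifts to the quotient of $\mathbb H^3$ by a cyclic loxodromic group.

In that quotient, let $\rho$ be the distance to the core geodesic. The vector field $\frac12\tanh\rho\,\partial_\rho$ is smooth, has divergence $1$, and has norm less than $\frac12$. Pull it back to $U$ and apply the divergence theorem on each 3-simplex. Fluxes through faces not in $Z$ cancel. Each face in $Z$ has two sides, so summing over all $U$ gives
$$\operatorname{vol}P\le\tfrac12\cdot2\operatorname{area}Z\le(n-2)\lambda.\qquad∎$$

## 6. Proofs of the main results

**Proof of Theorem A.** Suppose $\operatorname{rad}(\gamma)\le0.553$, and take $G=\langle f,w\rangle$ as in §4. By Lemma 5 and Propositions 7 and 9, the cover $\mathbb H^3/G$ of $M$ is closed, and its volume is less than
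$$1.31\cdot420000<6\cdot10^5.\qquad∎$$

**Proof of Corollary B.** By Theorem A, an exception $M$ has volume less than $6\cdot10^5$, and $\pi_1M$ has a two-generator subgroup of finite index. That subgroup spans $H_1(M;\mathbb Q)$, so $b_1(M)\le2$. This proves part 2.

For part 1, apply §4 to a shortest geodesic of length $\ell$ and tube radius at most $0.553$. By Lemma 6, the points $f^{2n}z$ with $|2n\ell|\le1$ are $0.1$-separated. They lie in the ball of radius $2.31$ about $x$. Their number is therefore universally bounded, which gives a universal positive lower bound on $\ell$. So the exceptions have bounded volume and injectivity radius bounded below. There are only finitely many such closed hyperbolic 3-manifolds: they have good covers by boundedly many balls, hence finitely many fundamental groups, and Mostow rigidity applies.

For part 3, each closed manifold has finitely many shortest geodesics. By part 1, only finitely many numbers in $[0,0.553]$ occur as tube radii of shortest geodesics in closed manifolds. Choose $0<\varepsilon<0.553-\log(3)/2$ so that none of them lies in
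$$\big(\log(3)/2,\ \log(3)/2+\varepsilon\big].$$
The first part of the log(3)/2 theorem then holds for the larger radius. By its second part, each of $N_1,\dots,N_5$ has a geodesic of tube radius greater than $\log(3)/2$. Decrease $\varepsilon$ so that these five radii exceed $\log(3)/2+\varepsilon$. Then the second part holds for the larger radius as well. ∎

## References

[ACCS] J. Anderson, R. Canary, M. Culler, P. Shalen, *Free Kleinian groups and volumes of hyperbolic 3-manifolds*, J. Differential Geom. (1996).

[AHL] N. Alon, S. Hoory, N. Linial, *The Moore bound for irregular graphs*, Graphs Combin. 18 (2002).

[AL] I. Agol, Y. Liu, *Presentation length and Simon's conjecture*, J. Amer. Math. Soc. 25 (2012).

[BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, *Group-invariant percolation on graphs*, Geom. Funct. Anal. 9 (1999).

[CG] D. Calegari, D. Gabai, *Shrinkwrapping and the taming of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 19 (2006).

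[CLLMR] A. Champanerkar, J. Lewis, M. Lipyanskiy, S. Meltzer, with an appendix by A. Reid, *Exceptional regions and associated exceptional hyperbolic 3-manifolds*, Experiment. Math. 16 (2007).

[Co] D. Cooper, *The volume of a closed hyperbolic 3-manifold is bounded by π times the length of any presentation of its fundamental group*, Proc. Amer. Math. Soc. 127 (1999).

[CS] M. Culler, P. Shalen, *Paradoxical decompositions, 2-generator Kleinian groups, and volumes of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 5 (1992).

[GMT] D. Gabai, G. R. Meyerhoff, N. Thurston, *Homotopy hyperbolic 3-manifolds are hyperbolic*, Ann. of Math. 157 (2003).

[GT] D. Gabai, M. Trnkova, *Exceptional hyperbolic 3-manifolds*, Comment. Math. Helv. 90 (2015); arXiv:1305.4565.

[JR] K. Jones, A. Reid, *Vol3 and other exceptional hyperbolic 3-manifolds*, Proc. Amer. Math. Soc. 129 (2001).

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

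[Me] R. Meyerhoff, *A lower bound for the volume of hyperbolic 3-manifolds*, Canad. J. Math. 39 (1987).

[Mo] J. Morgan, *On Thurston's uniformization theorem for three-dimensional manifolds*, in The Smith Conjecture, Academic Press, 1984.

[Sa] S. Sabourau, *Systole, inradius and rigidity of cusped hyperbolic 3-manifolds*, arXiv:2606.06777.

[Sc] G. P. Scott, *Compact submanifolds of 3-manifolds*, J. London Math. Soc. 7 (1973).

[Sh] P. Shalen, *Small optimal Margulis numbers force upper volume bounds*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1010.2736.

[St] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965).
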